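\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\rnni}{\mathrm{RNNI}}
\newcommand{\findpath}{\textsc{FindPath}}
\newcommand{\descend}{\textsc{Descend}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Dir}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Mixing on ranked trees]{Mixing times of nearest neighbour walks on ranked phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayesian methods for inferring genealogies explore the set of ranked trees by repeating small random rearrangements.
The number of steps needed to reach equilibrium has been unknown for two basic rearrangement chains, even when the target is the coalescent prior.
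For the adjacent-swap chain on trees with $n$ leaves, Simper and Palacios placed the mixing time between orders $n^3$ and $n^4$.
They conjectured that on unlabelled ranked trees it has order $n^3\log n$.

We prove this conjecture, and its analogue for labelled trees.
We also show that the ranked nearest neighbour interchange ($\rnni$) walk on labelled trees has mixing time $\Theta(n^3\log n)$ and relaxation time $\Theta(n^3)$.
Our upper bounds use a routing scheme with low congestion, which resembles the greedy descent used by Collienne and Gavryushkin to compute $\rnni$ distances.
\end{abstract}

\maketitle

A ranked phylogenetic tree records both the branching pattern of an evolutionary history and the order of its branching events.
These trees are the discrete part of the coalescent model \cite{Kingman}, and their posterior distribution is usually approximated by Markov chain Monte Carlo.
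The output of such a method can be trusted only if the chain has run for long enough.
The first case to understand is the one without data, where the target is the uniform distribution on ranked trees.

For unranked trees, questions of this kind were studied by Aldous \cite{Aldous}, Schweinsberg \cite{Schweinsberg}, and Diaconis and Holmes \cite{DH}.
For ranked trees the natural local moves act on two nodes of consecutive ranks.
They resemble the exchange of two adjacent cards in a deck, which mixes in $\Theta(n^3\log n)$ steps by the work of Wilson \cite{Wilson}, later sharpened by Lacoin \cite{Lacoin}.
Simper and Palacios \cite{SP} introduced the corresponding \emph{adjacent-swap chain} on ranked trees.
They proved that its mixing time is $\Omega(n^3)$ and $O(n^4)$, with or without leaf labels, and conjectured that the unlabelled chain mixes in order $n^3\log n$ steps.
To our knowledge these bounds have not been improved.
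The arguments for cards do not carry over directly, because a node may never pass its parent.
The motion of one subtree therefore depends on the rest of the tree.

A second family of local moves gives the $\rnni$ graph of Gavryushkin, Whidden, and Matsen \cite{GWM}.
Collienne and Gavryushkin \cite{CG} showed that shortest paths in this graph are found by a greedy algorithm, $\findpath$.
It lowers one node at a time, rank by rank, and the required downward move always exists and is unique.
Their analysis rests on an inequality saying that a single move changes the length of the greedy path by at most one.
We know of no earlier determination of the mixing time on this graph.
Ranked trees are the maximal chains of the partition lattice, but the mixing results of Leake, Lindberg, and Oveis Gharan \cite{LLO} for maximal chains concern distributive and certain modular lattices, and the partition lattice is not modular.

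In this paper we prove the conjecture of Simper and Palacios (Theorem~\ref{thm:swap}) and show that the $\rnni$ walk has a mixing time of the same order (Theorem~\ref{thm:rnni}).
Like $\findpath$, our routing scheme descends one step at a time.
A descent is never blocked, so it can follow a schedule that does not depend on the tree.
Each intermediate state then determines the starting state, and no edge is used by too many paths.
This yields a log-Sobolev inequality for the first chain and a comparison with random transpositions for the second.
Our lower bound for the $\rnni$ walk uses a one-move inequality in the spirit of \cite{CG}.

Several of our other tools are adaptations of known methods.
These are the entropy decomposition of Lee and Yau \cite{LY}, the eigenvalue comparison of Diaconis and Saloff-Coste \cite{DSC93}, the cosine statistic of Wilson \cite{Wilson}, and a change of measure familiar from branching processes \cite{LPP}.

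\section{Definitions and background results}

A \emph{tree} is a rooted binary tree with $n$ labelled leaves and internal nodes $v_1,\dots,v_{n-1}$.
The node $v_k$ has \emph{rank} $k$, leaves have rank $0$, and ranks increase towards the root.
Forgetting the leaf labels gives the \emph{shape} of the tree.
A tree is specified by assigning two children of rank less than $k$ to each $v_k$, so that every non-root node is used once.
The number of trees is $n!(n-1)!/2^{n-1}\le n^{2n}$.
Throughout, $n$ is large and all implicit constants are absolute.

Both of our chains begin a step by choosing an \emph{interval} $k\in\{1,\dots,n-2\}$ uniformly at random.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
ADJACENT SWAP: Choose a child of $v_k$ and a child of $v_{k+1}$ uniformly and independently.
Exchange them, together with their subtrees, unless the second is $v_k$.

\smallskip
$\rnni$ WALK: If $v_k$ is not a child of $v_{k+1}$, exchange the ranks of these two nodes (a \emph{rank move}).
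Otherwise exchange a uniformly chosen child of $v_k$ with the sibling of $v_k$ (an \emph{NNI move}).
}}
\medskip

Both transition matrices are symmetric, so the uniform distribution is stationary.
Both commute with relabelling the leaves, so they induce reversible chains on shapes.

Let $P$ be any of these four chains, $X_t$ its state at time $t$, and $\mu$ its stationary distribution.
Put
\[
\delta(t)=\max_x\|P^t(x,\cdot)-\mu\|_{\mathrm{TV}},\qquad
\chi_t(x)=\Big\|\frac{P^t(x,\cdot)}{\mu}-1\Big\|_{L^2(\mu)}.
\]
The \emph{mixing time} $\tmix$ is the least $t$ with $\delta(t)\le1/4$.
We have $2\delta(t)\le\max_x\chi_t(x)$ and $\delta(\ell\,\tmix)\le2^{-\ell}$ for positive integers $\ell$ \cite{LP}.
Let $1=\beta_0\ge\beta_1\ge\cdots$ be the eigenvalues of $P$, with orthonormal eigenfunctions $e_i$.
The \emph{relaxation time} is $1/(1-\beta_1)$.

Negative eigenvalues cause no difficulty.
The node $v_{n-2}$ is always a child of the root.
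Hence a step on the top interval either holds with probability $1/2$ (adjacent swap) or is a step on a triangle ($\rnni$).
Its eigenvalues are at least $-1/2$ in both cases.
Averaging over intervals gives $\beta_i\ge-1+1/(2n)$, and so
\begin{equation}\label{eq:chi}
\chi_t(x)^2=\sum_{i\ge1}\beta_i^{2t}e_i(x)^2\le\sum_{i\ge1}e^{-2t(1-\beta_i)}e_i(x)^2+n^{2n}e^{-t/n}.
\end{equation}

Write $\Dir(f)=\frac12\E(f(X_1)-f(X_0))^2$, where $X_0\sim\mu$, and $\Ent(g)=\E[g\log g]-\E g\log\E g$.
We use the chain rule for entropy, its subadditivity over product measures, and the following published results.

\begin{enumerate}
\item[(A)] Suppose that $\Ent(f^2)\le K\Dir(f)$ for all $f$, and that $\mu(x)\le1/e$ and $\kappa>0$.
Then the last sum in \eqref{eq:chi} is at most $e^{2-2\kappa}$ once $t\ge\frac K4\log\log\frac1{\mu(x)}+\frac{\kappa K}2$ \cite[Lemma 3.1 and Theorem 3.7]{DSC96}.
For our chains, $K=O(n^3)$ therefore implies $\max_x\chi_t(x)\to0$ for some $t=O(n^3\log n)$.

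\item[(B)] If $g\ge0$ takes the values $g_-$ and $g_+$ with probabilities $p$ and $q=1-p$, then
\[
\Ent(g)\le\sqrt{pq}\,\big(\sqrt{g_+}-\sqrt{g_-}\big)^2 .
\]
Indeed, the optimal coefficient is $pq\log(q/p)/(q-p)$ \cite[Appendix]{DSC96}, and the logarithmic mean of $p$ and $q$ is at least their geometric mean.

\item[(C)] Let $R$ be the chain on the symmetric group $S_n$ that multiplies by a uniform transposition, and let $H(s)=\operatorname{tr}e^{-s(I-R)}$.
The spectral gap of $R$ is $2/(n-1)$, and $H(Kn\log n)\to1$ for a sufficiently large constant $K$ \cite{DS,DSC93}.
\end{enumerate}

\section{$\descend$ algorithm}

We now describe the routing scheme used for both chains.
It acts on permutations with one-sided restrictions, in the sense of \cite{DGH}.

Consider $M$ \emph{items} and $M$ \emph{slots}, numbered $1,\dots,M$ from the bottom.
Each item $z$ has a \emph{threshold} $\tau(z)\in\{0,\dots,M-1\}$.
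It is \emph{free} if $\tau(z)=0$ and \emph{constrained} otherwise.
An \emph{arrangement} puts one item in each slot, and it is \emph{legal} if every item $z$ is in a slot greater than $\tau(z)$.
We assume that the set $\Omega$ of legal arrangements is non-empty and give it the uniform measure.
Let $x^{ss'}$ be $x$ with the contents of slots $s$ and $s'$ exchanged.
For $f\colon\Omega\to\mathbb R$ define
\[
D_{s,s'}(f)=\frac1{|\Omega|}\sum_{x\in\Omega:\ x^{ss'}\in\Omega}\big(f(x^{ss'})-f(x)\big)^2,
\qquad Q(f)=\sum_{k=1}^{M-1}D_{k,k+1}(f).
\]

To exchange two distant items by adjacent steps, one could begin by raising the lower item.
This pushes other items down and may be illegal.
Like $\findpath$, the following algorithm moves downwards instead.
Its second loop returns the displaced items to their slots.

\begin{algorithm}[H]
\caption{$\descend(x,s,s')$, where $s<s'$}
\begin{algorithmic}[1]
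\FOR{$k=s'-1,s'-2,\dots,s$}
\STATE exchange the items in slots $k$ and $k+1$
\ENDFOR
\FOR{$k=s+1,s+2,\dots,s'-1$}
\STATE exchange the items in slots $k$ and $k+1$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:descend}
If $x$ and $x^{ss'}$ are legal, then $\descend$ joins them by a path of legal arrangements.
Consequently $D_{s,s'}(f)\le4M\,Q(f)$ for every $f$.
\end{proposition}

\begin{proof}
Let $z$ and $y$ be the items of $x$ in slots $s$ and $s'$.
The first loop brings $y$ to slot $s$ and raises the items of slots $s,\dots,s'-1$ by one.
The second loop brings $z$ to slot $s'$ and restores the others, so the path ends at $x^{ss'}$.
At all times $y$ is in slot $s$ or higher, and every other item is at least as high as it is in $x$.
The path is therefore legal.

It has fewer than $2M$ steps and uses each pair of adjacent slots at most twice.
For fixed $s$, $s'$, and $j$, the arrangement after $j$ steps determines $x$.
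The inequality follows by applying Cauchy--Schwarz along the path and summing over $x$.
\end{proof}

\section{The adjacent-swap chain mixes in $\Theta(n^3\log n)$ steps}

The aim of this section is to prove the conjecture of \cite{SP}.
The upper bound comes from the following log-Sobolev inequality.
We prove it by cutting the slots into two parts and revealing, one item at a time, which part each item is in.

\begin{proposition}\label{prop:lsi}
Suppose that the thresholds of any two constrained items differ by at least $2$.
Then $\Ent(f^2)\le61M^2Q(f)$ for every $f\colon\Omega\to\mathbb R$.
\end{proposition}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial.
Let $h=\max(1,\lfloor M/4\rfloor)$, so that $h\le M/2$ and $M-h\le6M/7$.
Call the slots $1,\dots,h$ \emph{lower} and the rest \emph{upper}, and let $S$ be the set of items in lower slots.
Given $S$, the two parts are independent uniform legal arrangements.
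Both satisfy the hypothesis, with thresholds $\max(\tau-h,0)$ in the upper part.
The chain rule, subadditivity, and induction give
\[
\Ent(f^2)\le\Ent\big(\E[f^2\mid S]\big)+61\cdot\tfrac{36}{49}M^2Q(f).
\]
It suffices to bound the first term on the right by $16M^2Q(f)$.

List the items in order of non-increasing threshold.
A uniform legal arrangement is obtained by placing them in this order, each in a uniform vacant slot above its threshold.
This is because all earlier items lie above that threshold, so the number of choices does not depend on where they were placed.
For the same reason, the numbers $u_-$ and $u_+$ of lower and upper choices for an item depend only on the parts containing the earlier items.

Fix an item $z$ and condition on the parts containing the earlier items.
Revealing the part of $z$ contributes no entropy unless $u_-,u_+\ge1$, so assume this.
Let $\Omega_-$ and $\Omega_+$ be the sets of remaining arrangements in which $z$ is lower and upper respectively, and let $g_\pm$ be the mean of $f^2$ on $\Omega_\pm$.
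The conditional probability of $\Omega_-$ is $p=u_-/(u_-+u_+)$.

Take $x\in\Omega_-$ with $z$ in slot $s$, and let $s'$ be one of the $u_+$ upper slots holding a later item.
That item has threshold at most $\tau(z)$, so $x^{ss'}\in\Omega_+$.
Every element of $\Omega_+$ arises in exactly $u_-$ ways.
We have thus coupled the uniform measures on $\Omega_-$ and $\Omega_+$, and the triangle inequality in $L^2$ gives
\[
\big(\sqrt{g_+}-\sqrt{g_-}\big)^2\le\frac1{u_+|\Omega_-|}\sum_{x\in\Omega_-}\sum_{s'}\big(f(x^{ss'})-f(x)\big)^2 .
\]
Now apply (B) and sum over all items and conditionings by the chain rule.
Since $\sqrt{p(1-p)}/(pu_+)=(u_-u_+)^{-1/2}$, we obtain
\begin{equation}\label{eq:cut}
\Ent\big(\E[f^2\mid S]\big)\le\frac1{|\Omega|}\sum_{s\le h<s'}\ \sum_{x\in\Omega:\ x^{ss'}\in\Omega}w(x,s,s')\big(f(x^{ss'})-f(x)\big)^2 .
\end{equation}
Here, if $z$ and $y$ are the items of $x$ in slots $s$ and $s'$, the weight $w$ is the value of $(u_-u_+)^{-1/2}$ for $z$ when $y$ is later than $z$, and is $0$ otherwise.

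The free items can be listed in any order, so we average \eqref{eq:cut} over all their orders.
We claim that the averaged weight satisfies
\begin{equation}\label{eq:weight}
\bar w(x,s,s')\le\sqrt{\frac{8}{M(h-s+1)}}.
\end{equation}
There are at most $M/2$ constrained items.
Hence, for $M\ge4$, at least $M/4$ upper slots hold free items.
For $M<4$ the single item $y$ suffices for the bounds by $M/4$ below.

\smallskip
\noindent\textbf{Case 1.} The item $z$ is constrained.
Earlier items in lower slots have thresholds between $\tau(z)+2$ and $h-1$, so there are at most $(h-\tau(z))/2$ of them.
Therefore $u_-\ge(h-\tau(z))/2\ge(h-s+1)/2$.
Together with $u_+\ge M/4$, this gives \eqref{eq:weight}.

\smallskip
\noindent\textbf{Case 2.} The item $z$ is free.
We may assume that $y$ is free too.
Let $b_-$ and $b_+$ be the numbers of free items in the two parts, so $b_-\ge h/2$ and $b_+\ge M/4$.
Order the free items by independent uniform labels in $[0,1]$, and condition on the label of $z$ being $1-\lambda$.
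Then $y$ is later than $z$ with probability $\lambda$.
Given this, $u_\pm-1$ is binomial with parameters $b_\pm-1$ and $\lambda$, so $\E[1/u_\pm]\le1/(\lambda b_\pm)$.
Cauchy--Schwarz gives $\bar w\le(b_-b_+)^{-1/2}$, which implies \eqref{eq:weight}.

\smallskip
The sum of the right side of \eqref{eq:weight} over $s\le h<s'$ is at most $M\sqrt{8/M}\cdot2\sqrt h\le4M$.
By Proposition~\ref{prop:descend}, the left side of \eqref{eq:cut} is therefore at most $16M^2Q(f)$.
\end{proof}

For the lower bound we observe that the nodes above any given rank move as a Markov chain of their own.
Given their trajectories, the next node performs a one-dimensional walk whose speed can be bounded.

\begin{theorem}\label{thm:swap}
The adjacent-swap chain has mixing time $\Theta(n^3\log n)$, both on trees and on shapes.
More precisely, $\delta(t)\to1$ for $t\le\frac1{3000}n^3\log n$, and $\delta(t)\to0$ for $t\ge Cn^3\log n$, where $C$ is a constant.
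\end{theorem}

\begin{proof}
Projection to shapes cannot increase total variation distance.
It is therefore enough to prove the upper bound for trees and the lower bound for shapes.

\smallskip
\noindent\textbf{Upper bound.}
Take the $M=2n-2$ non-root nodes as items, and let slots $2k-1$ and $2k$ hold the children of $v_k$.
Leaves are free and $\tau(v_a)=2a$.
Each tree corresponds to $2^{n-1}$ legal arrangements.
For a function $f$ of the tree we have $D_{2k-1,2k}(f)=0$, while $D_{2k,2k+1}(f)$ is the mean squared change of $f$ in a step on interval $k$.
Hence $Q(f)=2(n-2)\Dir(f)$.
Proposition~\ref{prop:lsi} gives $\Ent(f^2)\le488n^3\Dir(f)$, and (A) gives the upper bound.

\smallskip
\noindent\textbf{Lower bound.}
Let $t\le t_0=\lfloor n^3\log n/3000\rfloor$.
Start from the caterpillar, in which $v_a$ is a child of $v_{a+1}$ for every $a\le n-2$.
By the \emph{position} of a node we mean the rank of its parent.

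Fix $1\le a\le n/2$.
Call the nodes $v_{a+1},\dots,v_{n-2}$ \emph{visible}, and let $\omega_s$ be the list of their positions at time $s$.
Exactly $m=n-a$ slots at ranks above $a$ are not occupied by visible nodes.
We call them \emph{holes} and number them $1,\dots,m$ from the bottom.
The node $v_a$ is always in a hole.
Put
\[
\varphi(j)=\cos\frac{\pi(j-1/2)}m,\qquad
\Phi(j)=\sum_{i\le j}\varphi(i)=\frac{\sin(\pi j/m)}{2\sin(\pi/2m)},\qquad
\theta=4\sin^2\frac\pi{2m}\le\frac{4\pi^2}{n^2}.
\]
Then $\Phi$ is concave on $\{0,\dots,m\}$, it vanishes at both ends, and $\varphi(j)-\varphi(j+1)=\theta\Phi(j)$.

Let $Y_a$ be the average of $\varphi$ over the one or two holes at the position of $v_a$.
This is a function of the shape.
By the sequential placement in the proof of Proposition~\ref{prop:lsi}, in equilibrium $v_a$ occupies a uniform hole given the visible nodes.
So in equilibrium $Y_a$ has conditional mean zero.

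Consider the law of the position of $v_a$ at time $s$, given $\omega_0,\dots,\omega_s$.
Divide the mass of each rank equally among its holes, and call the resulting vector $p_s$.
With $q_s(j)=p_s(j)-p_s(j+1)$, summation by parts gives
\[
Z_s:=\E[Y_a(X_s)\mid\omega_0,\dots,\omega_s]=\sum_j\varphi(j)p_s(j)=\sum_{j<m}q_s(j)\Phi(j).
\]
Initially $p_0=(\frac12,\frac12,0,\dots,0)$, so $q_0\ge0$ and $Z_0\ge1/2$.
We show that $q_s$ stays non-negative and that $Z_s$ decreases slowly.

A step on an interval $k\le a$ moves neither $v_a$ nor a visible node.
A step on an interval $k>a$ can be blocked only by the visible node $v_k$.
Hence the law of $\omega_{s+1}$ given $X_s$ depends only on $\omega_s$.
Observing $\omega_{s+1}$ therefore gives no new information about the position of $v_a$ at time $s$.

Assume that $q_s\ge0$.
If ranks $k$ and $k+1$ both contain holes, let $j$ be the highest hole of rank $k$ and put $L_k=q_s(j)\Phi(j)$.
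Otherwise put $L_k=0$.
Then $\sum_kL_k\le Z_s$.

\smallskip
\noindent\textbf{Case 1.} $\omega_{s+1}\ne\omega_s$.
The interval $k$ is determined by the observation.
If two visible nodes are exchanged, then $p_{s+1}=p_s$.
Otherwise a hole crosses interval $k$ and carries its mass with it.
Holes of equal rank have equal mass, so we may regard the order of the holes as unchanged.
If the moving hole arrives next to another hole, their masses are averaged.
In every case $q_{s+1}\ge0$ and $0\le Z_s-Z_{s+1}\le\theta L_k/2$.
For each $k$ this case has probability at most $1/(n-2)$.

\smallskip
\noindent\textbf{Case 2.} $\omega_{s+1}=\omega_s$.
This case includes all steps on interval $1$, so it has probability $\rho\ge1/(n-2)$.
Each pair of holes at consecutive ranks has its contents exchanged with conditional probability $\gamma=1/(4(n-2)\rho)\le1/4$, and no other step moves $v_a$.
Thus
\[
p_{s+1}(j)=p_s(j)+\gamma\sum_{j'}\big(p_s(j')-p_s(j)\big),
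\]
where $j'$ runs over the holes one rank above or below $j$.
Each rank has at most two holes, so $q_{s+1}(j)\ge(1-4\gamma)q_s(j)\ge0$.

Let $j$ be as in the definition of $L_k$.
At most four pairs of holes straddle interval $k$.
For each pair, the masses differ by $q_s(j)$ and the values of $\varphi$ differ by at most $\theta(\Phi(j-1)+\Phi(j)+\Phi(j+1))\le3\theta\Phi(j)$.
Hence $0\le Z_s-Z_{s+1}\le12\gamma\theta Z_s$.

\smallskip
By the two cases, the relative loss $\ell_s=1-Z_{s+1}/Z_s$ lies in $[0,4\theta]$.
Its mean given $\omega_0,\dots,\omega_s$ is at most $4\theta/(n-2)$.
Since $e^x\le1+(e-1)x$ on $[0,1]$,
\[
\E\exp\Big(\sum_{s<t_0}\frac{\ell_s}{4\theta}\Big)\le\exp\frac{(e-1)t_0}{n-2}.
\]
By Markov's inequality, $\sum_{s<t_0}\ell_s\le8\theta t_0/(n-2)$ with probability $1-o(1/n)$.
On this event
\[
Z_t\ge\frac12\exp\Big(-\frac{16\theta t_0}{n-2}\Big)\ge n^{-1/4},
\]
because $64\pi^2/3000<1/4$.

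We now let $a$ vary, write $Z_t^a$ for $Z_t$, and put $Y=\sum_{a\le n/2}Y_a$.
Reveal the trajectories of $v_{n-2},v_{n-3},\dots$ up to time $t$, in this order.
In the resulting filtration the variables $Y_a(X_t)-Z^a_t$ are martingale differences with second moments at most $1$.
By Chebyshev's inequality and a union bound over $a$, we have $Y(X_t)\ge n^{3/4}/4$ with probability $1-o(1)$.
In equilibrium the $Y_a$ are themselves martingale differences, so the same event has probability $O(n^{-1/2})$.
Hence $\delta(t)\to1$.
\end{proof}

The same event distinguishes the chain from equilibrium at every $t\le t_0$.
Adding a fixed holding probability to the chain therefore changes only the constant $C$.

\section{How fast does the $\rnni$ walk mix?}

An adjacent swap can exchange subtrees that are far apart in the tree, so Theorem~\ref{thm:swap} does not transfer directly to the $\rnni$ walk.
To apply $\descend$ we use a circular form of the classical encoding of ranked trees by permutations.
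In this section $P$ and $\Dir$ refer to the $\rnni$ walk.

Let $c$ be a directed cyclic order of the leaves and let $r$ be a bijection from the leaves to $\{1,\dots,n\}$.
Give the gap following a leaf $a$ the rank $r(a)$.
Closing the gaps of ranks $1,\dots,n-1$ in turn merges neighbouring arcs and builds a tree $T(c,r)$.
Each tree arises from $2^{n-1}$ pairs $(c,r)$, one for each way of ordering the children of its internal nodes.
We regard functions on trees as functions of a uniform pair $(c,r)$.

Suppose that we exchange the values $k$ and $k+1$ of $r$.
For $k=n-1$ the tree does not change.
For $k\le n-2$ the result is the rank move on interval $k$ if $v_k$ is not a child of $v_{k+1}$.
Otherwise it is an NNI move, and given the tree the two NNI moves are equally likely.
View $r$ as an arrangement of $n$ free items, and let $Q(f)$ be the average of $Q(f(c,\cdot))$ over $c$.
Then
\begin{equation}\label{eq:QE}
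Q(f)=2(n-2)\Dir(f).
\end{equation}

For distinct leaves $a,b$, let $c^{ab}$ be $c$ with $a$ and $b$ exchanged, and let $r^{ab}$ be $r$ with $r(a)$ and $r(b)$ exchanged.
With $a,b$ chosen uniformly, put
\[
A(f)=\E\big(f(c^{ab},r)-f(c,r)\big)^2,\qquad B(f)=\E\big(f(c,r^{ab})-f(c,r)\big)^2 .
\]

\begin{proposition}\label{prop:compare}
Every function $f$ on trees satisfies $A(f)+B(f)=O(n^2)\,\Dir(f)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:descend} gives $B(f)\le4nQ(f)$.
By \eqref{eq:QE} it remains to show that $A(f)=O(n)Q(f)$.

For a set $S$ of four leaves, cut the circle after each leaf of $S$.
Reverse the cyclic order of the four arcs, keeping the direction within each arc, and call the result $c^S$.
For fixed $S$ this is an involution.
We first show that, for uniform $S$,
\begin{equation}\label{eq:G}
G(f):=\E\big(f(c^S,r)-f(c,r)\big)^2=O(n)Q(f).
\end{equation}

List $S$ in random order as $a_1,\dots,a_4$.
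For $j=1,\dots,4$ exchange the current rank of the gap after $a_j$ with the rank $n+1-j$, and call the final bijection $r'$.
Before the $j$th exchange the state is uniform, and the rank of this gap is independent of the state and uniform in $\{1,\dots,n+1-j\}$.
By Proposition~\ref{prop:descend}, each exchange changes $f$ by at most $4nQ(f)$ in mean square.
The same holds with $c^S$ in place of $c$.

The trees $T(c,r')$ and $T(c^S,r')$ agree in all ranks up to $n-4$.
They are two of the $18$ ranked trees that can be built on the same four subtrees.
These $18$ trees are connected by moves on the top two intervals, for example by $\findpath$ \cite{CG}.
Since $T(c,r')$ is uniform, $\E(f(c^S,r')-f(c,r'))^2=O(Q(f))$.
Cauchy--Schwarz along the nine steps from $(c,r)$ through $(c,r')$ and $(c^S,r')$ to $(c^S,r)$ proves \eqref{eq:G}.

Call two leaves \emph{far} in $c$ if each arc between them contains at least $n/8$ leaves.
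For a far pair $a,b$ there are at least $(n/8-1)^2$ ways to write $c=(a\,U_1U_2\,b\,V_1V_2)$ with non-empty arcs $U_1,U_2,V_1,V_2$.
Each gives a path
\[
(a\,U_1U_2\,b\,V_1V_2)\ \longrightarrow\ (a\,U_1V_2\,b\,V_1U_2)\ \longrightarrow\ (b\,U_1U_2\,a\,V_1V_2)=c^{ab}.
\]
Both steps are reversals of four arcs.
The first cuts after $U_1,U_2,V_1,V_2$, and the second cuts after $a,U_1,b,V_1$.
Either step determines the whole path once the roles of its four cuts are specified, which can be done in at most $24$ ways.
Thus the contribution of far pairs to $A(f)$ is at most
\[
\frac{96\binom n4}{n(n-1)(n/8-1)^2}\,G(f)=O(G(f)).
\]

Finally, for any $a,b$ at least $n/3$ leaves $z$ are far from both.
Exchanging $a$ with $z$, then $a$ with $b$, and then $b$ with $z$ turns $c$ into $c^{ab}$.
Each pair is far at the moment it is exchanged.
Each step, together with the third leaf, determines $c$.
Averaging over $z$ shows that $A(f)$ is at most a constant times the contribution of far pairs, and \eqref{eq:G} completes the proof.
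\end{proof}

\begin{theorem}\label{thm:rnni}
The $\rnni$ walk on trees has mixing time $\Theta(n^3\log n)$ and relaxation time $\Theta(n^3)$.
\end{theorem}

\begin{proof}
\textbf{Upper bounds.}
Consider the continuous-time chain on pairs $(c,r)$ in which each coordinate independently undergoes uniform transpositions at rate $1$.
Its Dirichlet form is $(A+B)/2$.
Each coordinate is a projection of the continuous-time version of the chain $R$ in (C).
So this chain has spectral gap at least $2/(n-1)$, and its semigroup at time $s$ has trace at most $H(s)^2$.

Functions on trees embed isometrically in functions of $(c,r)$.
Proposition~\ref{prop:compare} and the min-max principle therefore give a constant $C_1$ such that
\[
1-\beta_1\ge\frac2{C_1n^3},\qquad\sum_{i\ge0}e^{-2t(1-\beta_i)}\le H\Big(\frac{2t}{C_1n^2}\Big)^2 .
\]
By (C) and \eqref{eq:chi}, $\E_\mu\chi_t^2\to0$ for some $t=O(n^3\log n)$.

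This handles a typical starting tree.
To handle every starting tree, we first let the shape mix.
If $f$ depends only on the shape, then neither the law of $f(c,\cdot)$ nor $Q(f(c,\cdot))$ depends on $c$.
Proposition~\ref{prop:lsi} and \eqref{eq:QE} then give $\Ent(f^2)\le122n^3\Dir(f)$.
By (A) there is $s=O(n^3\log n)$ such that, from any tree $T$, the density of the shape of $X_s$ has $L^2$ norm at most $2$.
The function $\chi_t$ depends only on the shape.
Convexity of the norm and Cauchy--Schwarz now give
\[
\chi_{s+t}(T)\le\E[\chi_t(X_s)\mid X_0=T]\le2\big(\E_\mu\chi_t^2\big)^{1/2}\longrightarrow0 .
\]

\smallskip
\noindent\textbf{Lower bounds.}
A \emph{cherry} is a pair of leaves with a common parent.
We show that many cherries survive for order $n^3\log n$ steps.
For a pair $i$ of leaves, define $\psi_i=k'-k-1$ if $i$ is a cherry with parent $v_k$ and grandparent $v_{k'}$, and $\psi_i=0$ if $i$ is not a cherry.
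These functions have the following local property:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{a move changes at most six of the $\psi_i$, each by at most $1$,}\\
\text{and in a given tree at most four intervals can change a given $\psi_i$.}
\end{gathered}
\end{equation}
Indeed, a cherry is created or destroyed only by an NNI move on the edge above its parent, and then $\psi_i=0$ both before and after the move.
Any other move on interval $k$ changes $\psi_i$ only if the parent or the grandparent of the cherry has rank $k$ or $k+1$.
In that case one of these two ranks changes by at most one.
In particular, $P\psi_i\ge\psi_i-4/(n-2)\ge\psi_i/2$ wherever $\psi_i>0$.

In the circular encoding, a gap of rank at most $n/4$ whose two neighbouring gaps have ranks above $n/2$ gives a cherry with $\psi_i\ge n/4-1$.
The expected number of such gaps is $(1+o(1))n/16$.
A tree has at most $n/2$ cherries, so by symmetry in $i$,
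\begin{equation}\label{eq:moments}
\sum_i\E_\mu\psi_i^2\ge\frac{n^3}{300},\qquad
\frac{\mu(\psi_i>0)}{\E_\mu\psi_i^2}\le\frac{150}{n^2},\qquad
\mu(i\text{ is a cherry})\le\frac1{n-1}.
\end{equation}
By reversibility and \eqref{eq:local}, $\Dir(\psi_i)\le4\mu(\psi_i>0)/(n-2)$.
Also $\Var_\mu\psi_i\ge(1-\mu(\psi_i>0))\E_\mu\psi_i^2$.
Hence $1-\beta_1=O(n^{-3})$, which settles the relaxation time.

Now let $X_0\sim\mu$ and $t=\lfloor n^3\log n/20000\rfloor$.
Put $w_i=n^{-2}\psi_i(X_0)P\psi_i(X_0)\in[0,1]$.
For $w_i>0$ define the martingale
\[
N_i(s)=\prod_{j<s}\frac{\psi_i(X_{j+1})}{P\psi_i(X_j)},
\]
which is kept at $0$ once it reaches $0$.
If $N_i(t)>0$, then $i$ is a cherry of both $X_0$ and $X_t$.
Let $\sigma_i$ be the first time at which $N_i$ exceeds $\sqrt n$, and put
\[
W=\sum_iw_iN_i(t)\mathbf 1\{\sigma_i>t\}.
\]
We bound the first two moments of $W$.

Let $\P_i$ be the law of $(X_0,\dots,X_t)$ when the starting tree is drawn from the distribution proportional to $\mu\,\psi_i\,P\psi_i$.
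Let $\widehat\P_i$ have density $N_i(t)$ with respect to $\P_i$.
Under $\widehat\P_i$ the process is a Markov chain with transitions $P(x,y)\psi_i(y)/P\psi_i(x)$, and it is stationary by detailed balance.
The relative entropy of one such transition with respect to $P(x,\cdot)$ is at most their $\chi^2$ divergence.
By \eqref{eq:local}, this is at most $4/\big((n-2)P\psi_i(x)^2\big)$.
Using $P\psi_i\ge\psi_i/2$ and \eqref{eq:moments}, we get
\[
\mathrm{KL}(\widehat\P_i\,\|\,\P_i)\le t\cdot\frac{16}{n-2}\cdot\frac{\mu(\psi_i>0)}{\E_\mu\psi_i^2}\le\frac{\log n}8 .
\]
The maximal inequality gives $\P_i(\sigma_i\le t)\le n^{-1/2}$.
Applying the data processing inequality to this event yields
\[
\widehat\P_i(\sigma_i\le t)\le\frac{\frac18\log n+\log2}{\frac12\log n}\le\frac12 .
\]
Therefore $\E W=\sum_i\E[w_i]\,\widehat\P_i(\sigma_i>t)\ge n/1200$.

For the second moment, note that $0\le W\le\widetilde W_t$, where $\widetilde W_s=\sum_iw_iN_i(s\wedge\sigma_i)$ is a martingale.
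Given the past, its increment at time $s$ has the form $\sum_i\alpha_i(\Delta_i-\E\Delta_i)$.
Here the $\alpha_i$ are known and $\Delta_i=\psi_i(X_{s+1})-\psi_i(X_s)$.
By \eqref{eq:local}, at most six of the $\Delta_i$ are non-zero, and each is non-zero with probability at most $1/2$.
Hence, conditionally on the past,
\[
\Var\Big(\sum_i\alpha_i\Delta_i\Big)\le6\sum_i\alpha_i^2\,\E\Delta_i^2\le12\sum_i\Var(\alpha_i\Delta_i).
\]
Each factor of $N_i$ is at most $4$, so $N_i(t\wedge\sigma_i)\le4\sqrt n$.
Summing over time and using $\widetilde W_0\le n/2$, we obtain
\[
\E W^2\le\E\widetilde W_0^2+12\sum_i\E\big[w_i^2N_i(t\wedge\sigma_i)^2\big]\le\frac{n^2}4+24n^{3/2}\le n^2 .
\]

By the Paley--Zygmund inequality, $W\ge n/2400$ with probability at least $2400^{-2}$.
Every term of $W$ is at most $\sqrt n$, so on this event $X_0$ and $X_t$ share at least $\sqrt n/2400$ cherries.
By \eqref{eq:moments}, two independent uniform trees share at most one cherry in expectation.
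It follows that $\delta(t)\ge2400^{-2}-o(1)>2^{-24}$, and hence $\tmix>t/24$.
\end{proof}

The method of Theorem~\ref{thm:swap} could not have given this upper bound by itself.
By \eqref{eq:moments} and Jensen's inequality, $\Ent(\psi_i^2)\ge\E_\mu\psi_i^2\cdot\log(n-1)$.
So for the $\rnni$ walk on labelled trees, the constant $K$ in (A) is $\Omega(n^3\log n)$.

\section{Additional open problems}

Our theorems determine orders of magnitude, and we have not tried to optimise the constants.
The following questions remain.

\begin{enumerate}
\item Do these chains have a cutoff, as adjacent transpositions do \cite{Lacoin}?
For the adjacent-swap chain, a non-rigorous diffusion approximation for the position of one node suggests $\tmix\sim j^{-2}n^3\log n$, where $j\approx3.83$ is the first positive zero of the Bessel function $J_1$.

\item The $\rnni$ walk on shapes mixes in $O(n^3\log n)$ steps, but our lower bound for this walk uses leaf labels.
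Does a matching lower bound hold for shapes?

\item For which posterior distributions do the Metropolis versions of these chains mix in polynomial time?
Proposition~\ref{prop:descend} uses the uniform measure, and an extension would have to control the likelihood along the paths produced by $\descend$.
\end{enumerate}

\end{document}
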